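\documentclass[12pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\cU}{\mathcal U}
\newcommand{\cN}{\mathcal N}
\newcommand{\cD}{\mathcal D}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cE}{\mathcal E}
\newcommand{\cL}{\mathcal L}
\newcommand{\sK}{\mathsf K}
\newcommand{\one}{\mathbf 1}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Sharp regularity for stationary SQG]{Sharp regularity and improved integrability for the stationary 2D surface quasi-geostrophic equation}
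\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the Besov regularity threshold for non-trivial weak solutions of the stationary surface quasi-geostrophic equation on $\T^2$. For every dissipation exponent $0\le\gamma\le2$, such solutions exist in
$$\dot H^{-1/2}(\T^2)\cap\dot B^{s}_{\infty,\infty}(\T^2)$$
if $s<\min\{0,1-\gamma\}$, and they do not exist if $s>\min\{0,1-\gamma\}$. For $\gamma\le1$ we also construct solutions in $L^p(\T^2)$ for every $p<2$. As a consequence, the time-dependent inviscid equation fails to conserve its Hamiltonian in $C_tL^p_x$ for every $4/3\le p<2$. The main new ingredient is a family of periodic vortex lattices which are exactly steady in a prescribed uniform drift and carry a prescribed stress.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation and Background}
We study the stationary surface quasi-geostrophic (SQG) equation
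\begin{equation}\label{eq:SQG}
\begin{cases}
\operatorname{div}(\theta u)+\Lambda^\gamma\theta=0,\\
u=\nabla^\perp\Lambda^{-1}\theta
\end{cases}
\end{equation}
on $\T^2=(\R/2\pi\Z)^2$. Here $\theta$ has mean zero, $\Lambda=(-\Delta)^{1/2}$ and $0\le\gamma\le2$. For us $\Lambda^0$ is the identity, so $\gamma=0$ means linear damping. The size of the torus plays no role, since a positive coefficient in front of $\Lambda^\gamma$ is removed by multiplying $\theta$ by a constant. Testing with $\Lambda^{-1}\theta$ shows that the only smooth solution is zero. The question is how rough a solution must be to escape this argument.

For the time-dependent equation, Marchand \cite{Mar} constructed weak solutions from data in $\dot H^{-1/2}$ or in $L^p$, $p\ge4/3$. Buckmaster, Shkoller and Vicol \cite{BSV} proved that weak solutions are not unique; see also Isett and Ma \cite{IM}. In the inviscid case the Hamiltonian $\|\theta\|^2_{\dot H^{-1/2}}$ is conserved if $\theta\in L^3_{t,x}$ \cite{IV}. Dai, Giri and Radu \cite{DGR} and Isett and Looi \cite{IL} showed that conservation can fail in $C_t\dot B^s_{\infty,\infty}$ for every $s<0$. Their proofs rely on oscillations in time, which are unavailable for \eqref{eq:SQG}. In the Lebesgue scale, Bru\`e, Jin and Nguyen \cite{BJN} recently proved flexibility in $C_tL^p_x$ for $p=\frac43+10^{-5}$, and they pose the range $4/3\le p<3$ as an open problem.

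For \eqref{eq:SQG}, Cheng, Kwon and Li \cite{CKL} constructed non-trivial weak solutions in $\dot B^s_{\infty,\infty}$ when $0<\gamma<3/2$ and $s<\min\{-1/3,1-\gamma\}$. Gismondi and Radu \cite{GR} reached all $0<\gamma\le2$ by weakening the notion of solution. Their \emph{weak paraproduct solutions} can be taken in $\dot B^s_{\infty,\infty}\cap\dot H^s$ for any $s<-1/2$, or in $L^p$ for any $p<4/3$. They suggest that solutions in $\dot H^{-1/2}$ should exist for every $\gamma$. We confirm this, find the optimal Besov exponent for every $\gamma$, and raise the integrability from $4/3$ to $2$ when $\gamma\le1$.

The exponent $-1/3$ in \cite{CKL} comes from the transport of the new oscillation by the old velocity. We remove the leading part of this error by changing the building block. At negative regularity the new oscillation is much larger than the old velocity, so the latter acts as a small and almost uniform drift. We construct lattices of smooth vortices which are exactly steady in such a drift. Desingularization of SQG point vortices is a well-developed subject \cite{ADPMW,CQZZ,HW}, and traveling vortex pairs serve as moving building blocks in \cite{BCK,BJN}. What is new here is a periodic family in which the drift and the mean stress are independent parameters.

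For the $L^p$ result we first use the linearized equation to move the stress along streamlines onto thin walls, and we place lattices only there and near stagnation points. This is a spatial analogue of the concentration of the stress in time in \cite{Isett,CL}. For $\gamma\ge3/2$ we use shear layers, that is, Mikado flows \cite{DS}, whose profile is spread over many scales. We owe the idea of a logarithmic gain from such a profile to Zhao's work on the stationary Navier--Stokes equations \cite{Zhao}.

\subsection{Main Results}
The map $\theta\mapsto\cN(\theta)=\operatorname{div}(\theta\,\nabla^\perp\Lambda^{-1}\theta)$ extends continuously from smooth functions to a map $\dot H^{-1/2}\to\dot H^{-4}$; see Lemma \ref{lem:null}. The following is therefore the usual notion of solution, as in \cite{CKL}.

\begin{definition}[\textbf{Weak solutions}]\label{def:weak}
A weak solution of \eqref{eq:SQG} is a real mean-zero $\theta\in\dot H^{-1/2}(\T^2)$ such that $\cN(\theta)+\Lambda^\gamma\theta=0$ in the sense of distributions.
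\end{definition}

\begin{theorem}[\textbf{Sharp regularity threshold}]\label{thm:besov}
Let $0\le\gamma\le2$ and $s_\gamma=\min\{0,1-\gamma\}$.
\begin{enumerate}
\item[(a)] Suppose that $s<s_\gamma$, or that $s=s_\gamma$ and $\gamma>3/2$. Then \eqref{eq:SQG} has non-trivial weak solutions with $u,\theta\in\dot H^{-1/2}\cap\dot B^s_{\infty,\infty}$.
\item[(b)] A weak solution which lies in $L^3$, or in $\dot B^s_{\infty,\infty}$ for some $s>s_\gamma$, is zero.
\end{enumerate}
\end{theorem}

\begin{theorem}[\textbf{Integrable solutions}]\label{thm:Lp}
\leavevmode
\begin{enumerate}
\item[(a)] For $0\le\gamma\le1$ and $1\le p<2$, equation \eqref{eq:SQG} has non-trivial weak solutions with $u,\theta\in L^p$.
\item[(b)] For $0\le\gamma\le2$ it has non-trivial weak solutions with $\theta\in L^1$.
\end{enumerate}
\end{theorem}

In each existence statement, finitely many Fourier coefficients of $\theta$ can be prescribed.

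\begin{corollary}[\textbf{The inviscid evolution}]\label{cor}
For $4/3\le p<2$, the equation $\partial_t\theta+\cN(\theta)=0$ has a weak solution $\theta\in C^\infty([0,\infty);L^p(\T^2))$ whose Hamiltonian is strictly decreasing.
\end{corollary}

\begin{remark}
Weak solutions are also weak paraproduct solutions in the sense of \cite{GR}. Indeed, when $\lambda\simeq\lambda'$, symmetrizing the symbol of $\PP_\lambda\theta\,\PP_{\lambda'}u$ gains a factor $|\xi+\eta|/\lambda$, so the paraproduct converges absolutely in $\dot H^{-5}$. Conversely, a paraproduct solution in $\dot H^{-1/2}$ is a weak solution. For $\gamma\ge3/2$, Theorem \ref{thm:besov}(b) therefore shows that the exponent $-1/2$ in \cite{GR} cannot be raised. In that range the gain in part (a) is membership in $\dot H^{-1/2}$, together with the best Besov exponent compatible with it. For $4/3\le\gamma<3/2$ the existence statement is already in \cite{CKL}, and part (b) shows that it is sharp.
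\end{remark}

\begin{remark}
We do not decide the endpoint $s=s_\gamma$ when $\gamma\le3/2$. Theorem \ref{thm:Lp} is not claimed to be sharp. The range $2\le p<3$ remains open, and for $\gamma>1$ we do not improve the exponent $4/3$ obtained in \cite{GR} for paraproduct solutions.
\end{remark}

\subsection{Outline of Paper}
Section \ref{sec:back} contains the multiplier estimates and the building blocks. Section \ref{sec:scheme} introduces the relaxed equation and estimates the effect of adding a modulated lattice. In Section \ref{sec:ind} we state three inductive propositions and deduce the main results. The propositions are proved in Sections \ref{sec:holder}, \ref{sec:shear} and \ref{sec:Lp}.

\section{Background Theory and Technical Lemmas}\label{sec:back}

Periodic functions are identified with their lifts to $\R^2$. The \emph{spectrum} of a function is the support of its Fourier transform. We write $\xi^\perp=(-\xi_2,\xi_1)$ and $\xi\odot\xi=\xi\otimes\xi-\frac12|\xi|^2\mathrm{Id}$. All stresses are symmetric trace-free matrices. For dyadic $\lambda\ge1$ let $\PP_\lambda$ be the Littlewood--Paley projector, and put $\|f\|_{\dot B^s_{\infty,\infty}}=\sup_\lambda\lambda^s\|\PP_\lambda f\|_{L^\infty}$. The operator $\PP_{\le\mu}$ has symbol $\varphi(\xi/\mu)$, where $0\le\varphi\le1$ is smooth and radial, equals $1$ for $|\xi|\le\frac1{20}$, and vanishes for $|\xi|\ge\frac1{10}$.

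\begin{definition}[\textbf{Stress operators}]
Put $\cU=\nabla^\perp\Lambda^{-1}$ and $\cD R=\nabla^\perp\cdot\operatorname{div}R$. The bilinear form $\cN(f,g)=\frac12(\cU f\cdot\nabla g+\cU g\cdot\nabla f)$ has symbol
$$\mathsf n(\xi,\eta)=\tfrac12(\xi^\perp\cdot\eta)\big(|\eta|^{-1}-|\xi|^{-1}\big).$$
Let $\cR$ and $\cS$ be the linear and bilinear multipliers with symbols
$$\mathsf r(\zeta)=-\frac{\zeta^\perp\otimes\zeta+\zeta\otimes\zeta^\perp}{|\zeta|^4},\qquad
\mathsf s(\xi,\eta)=\frac{(\xi-\eta)\odot(\xi-\eta)}{4|\xi||\eta|(|\xi|+|\eta|)}.$$
The mean stress of $\Theta$ is the average of $\cS(\Theta,\Theta)$, namely
$$\Sigma(\Theta)=\sum_{k\ne0}\frac{k\odot k}{2|k|^3}|\hat\Theta(k)|^2.$$
\end{definition}

The next lemma is a form of the bilinear anti-divergence used in \cite{BSV,IM}.

\begin{lemma}[\textbf{Null structure}]\label{lem:null}
For mean-zero trigonometric polynomials, $\cD\cR f=f$ and $\cN(f,g)=\cD\cS(f,g)$. Moreover $\|\cN(f,g)\|_{\dot H^{-4}}\lesssim\|f\|_{\dot H^{-1/2}}\|g\|_{\dot H^{-1/2}}$.
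\end{lemma}
\begin{proof}
The symbol of $\cD$ is $R\mapsto-\zeta^\perp\cdot R\zeta$, which gives the first identity. For $\zeta=\xi+\eta$ we have $\zeta^\perp\cdot(\xi-\eta)=-2\xi^\perp\cdot\eta$ and $\zeta\cdot(\xi-\eta)=|\xi|^2-|\eta|^2$, which gives the second. Finally $|\xi^\perp\cdot\eta|\le|\zeta|\min(|\xi|,|\eta|)$, so $|\mathsf n|\le|\zeta|^2(|\xi||\eta|)^{-1/2}$. Now apply Cauchy--Schwarz to each Fourier coefficient.
\end{proof}

Given $\mu\ge1$ and an integer $M$, we write
$$f^*(x)=\sup_{y\in\R^2}|f(y)|(1+\mu|x-y|)^{-M}.$$

\begin{lemma}[\textbf{Freezing a symbol}]\label{lem:freeze}
Suppose $|\nabla^jm|\le C_jm_0\mu^{-j}$ on the ball $|\xi-\xi_0|\le\mu/8$ for all $j\ge0$. Then $\tilde b=e^{-i\xi_0\cdot x}m(D)(e^{i\xi_0\cdot x}\PP_{\le\mu}b)$ satisfies
$$|\tilde b|\lesssim m_0b^*,\qquad|\tilde b-m(\xi_0)b|\lesssim m_0\mu^{-1}(\nabla b)^*.$$
If $b$ has spectrum in $|\xi|\le\mu/9$, the projector may be omitted. For a bilinear symbol obeying the same bounds on a product of two such balls, the corresponding estimates hold with right-hand sides $m_0b^*c^*$ and $m_0\mu^{-1}\big((\nabla b)^*c^*+b^*(\nabla c)^*\big)$. The implicit constants depend on $M$ and on finitely many $C_j$.
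\end{lemma}
\begin{proof}
The function $\tilde b$ is the convolution of $b$ with a kernel which has integral $m(\xi_0)$ and is $O(m_0\mu^2(1+\mu|z|)^{-M-4})$. It remains to note that
$$|b(x-z)-b(x)|\le|z|(1+\mu|z|)^M(\nabla b)^*(x).$$
The other cases are proved in the same way.
\end{proof}

We turn to the building blocks. Let $h_t$ be the heat kernel on the circle. By Jacobi's triple product formula, $h_t(y)$ is a positive function of $\cos y$ with positive derivative. Hence $h_t'<0$ on $(0,\pi)$ and $h_t''(0)<0<h_t''(\pi)$. We have $\Lambda^{-1}\Theta=G*\Theta$ and $\Sigma(\Theta)=\iint\sK(y-y')\Theta(y)\Theta(y')\,dy\,dy'$, where, for some $c>0$,
\begin{align*}
G(y)&=\pi^{-1/2}\int_0^\infty t^{-1/2}\big(h_t(y_1)h_t(y_2)-(2\pi)^{-2}\big)\,dt,\\
\sK(y)&=-c\int_0^\infty t^{1/2}(\nabla\odot\nabla)\big(h_t(y_1)h_t(y_2)\big)\,dt.
\end{align*}
Both kernels are even, and $\sK(y^\perp)=-\sK(y)$. Near the origin they differ by smooth functions from $(2\pi|y|)^{-1}$ and from a multiple of $|y|^{-3}y\odot y$, respectively. For points $z_1,\dots,z_6$ with strengths $\Gamma_1,\dots,\Gamma_6$ put
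$$v_j=\sum_{i\ne j}\Gamma_i\nabla G(z_j-z_i),\qquad\Sigma_0=\sum_{i\ne j}\Gamma_i\Gamma_j\sK(z_i-z_j),$$
where the second sum runs over both indices. Note that $\sum_j\Gamma_jv_j=0$.

\begin{lemma}[\textbf{A point vortex equilibrium}]\label{lem:point}
There are distinct points $z_j\in\T^2$ and non-zero strengths $\Gamma_j$ at which the map
$$(z,\Gamma)\mapsto\Big(v_2,\dots,v_6,\ \sum_j\Gamma_j,\ \Sigma_0\Big)$$
vanishes and is a submersion. Moreover, $\psi=\sum_j\Gamma_jG(\cdot-z_j)$ satisfies $|\nabla\psi|+|\nabla^2\psi|>0$ away from the $z_j$.
\end{lemma}
\begin{proof}
We perturb the positions
$$z_1=(0,0),\ \ z_2=(\pi,0),\ \ z_3=(0,\pi),\ \ z_4=(\pi,\pi),\ \ z_5=(\tfrac\pi2,\tfrac\pi2),\ \ z_6=(-\tfrac\pi2,\tfrac\pi2),$$
keeping $z_1$ fixed, and use the strengths
$$\Gamma=(1+\alpha_1-\tau_5-\tau_6,\ -1+\alpha_2,\ -1-\alpha_2,\ 1-\alpha_1,\ \tau_5,\ \tau_6).$$

First let $\alpha=\tau=0$. Then $\psi=\pi^{-1/2}\int t^{-1/2}g_t(y_1)g_t(y_2)\,dt$ with $g_t=h_t-h_t(\cdot-\pi)$. Here $g_t$ has the sign of $\cos y$, and $g_t'$ has the sign of $-\sin y$. So the critical points of $\psi$ are the four points $(\pm\frac\pi2,\pm\frac\pi2)$, and there the Hessian is trace-free and invertible. Since $\nabla G$ vanishes at the half-periods, all the $v_j$ vanish.

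We claim that the Jacobian of $(v_2,\dots,v_6)$ with respect to $(z_2,\dots,z_6)$ is invertible. It is block triangular, and the blocks for $z_5$ and $z_6$ are the Hessians just found. For the first four points,
$$\Gamma_j\dot v_j=\sum_{i\le4,\ i\ne j}\Gamma_i\Gamma_j\nabla^2G(z_j-z_i)(\dot z_j-\dot z_i).$$
These Hessians are diagonal, so by symmetry it suffices to consider first components. Let $G_1,G_2,G_3$ be the values of $\partial_1^2G$ at $(\pi,0),(0,\pi),(\pi,\pi)$. The operator above is a convolution on $(\Z/2\Z)^2$. Its eigenvalues on the non-trivial characters are $2(G_3-G_1)$, $2(G_3-G_2)$ and $-2(G_1+G_2)$. The formula for $G$ gives $G_2<0<G_3<G_1$, and
$$\sqrt\pi\,(G_1+G_2)=\int_0^\infty t^{-1/2}\partial_t\big(h_t(0)h_t(\pi)\big)dt=\frac12\int_0^\infty t^{-3/2}h_t(0)h_t(\pi)\,dt>0.$$
So the kernel consists of translations. As $\dot z_1=0$ and $\sum\Gamma_j\dot v_j=0$, the claim follows.

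We may thus solve $v_2=\dots=v_6=0$ for $z$ as a function of small $(\alpha,\tau)$. Let $\tilde\Sigma(\alpha,\tau)$ be the resulting value of $\Sigma_0$. For $\tau=0$ the first four points do not move. Since $\sK(0,\pi)=-\sK(\pi,0)$ and $\sK(\pi,\pi)=0$,
$$\tilde\Sigma(\alpha,0)=8\alpha_1\alpha_2\sK(\pi,0).$$
The matrix $\sK(\pi,0)$ is diagonal, and it is non-zero because $h_t''(\pi)h_t(0)-h_t(\pi)h_t''(0)>0$. Next, $\nabla\sK$ and $\sK_{12}$ vanish at the half-periods, and $\sK_{12}$ is odd in each variable. Therefore, at $\alpha=\tau=0$,
$$\partial_{\tau_5}\tilde\Sigma_{12}=-\partial_{\tau_6}\tilde\Sigma_{12}=8\sK_{12}(\tfrac\pi2,\tfrac\pi2)\ne0.$$
Fix a small $\alpha_1\ne0$. At $\alpha_2=0$, $\tau=0$, the stress vanishes and its derivative in $(\alpha_2,\tau_5)$ is invertible. So $\tilde\Sigma=0$ can be solved for $(\alpha_2,\tau_5)$ in terms of $\tau_6$, and $d\tau_5/d\tau_6\ne0$. A small $\tau_6\ne0$ gives a configuration with non-zero strengths. Varying $z$, $(\alpha_2,\tau_5)$ and the total strength shows that the map is a submersion there.

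It remains to check the last assertion. Away from the six points it follows by continuity from the case $\alpha=\tau=0$. Near $z_1,\dots,z_4$ the singular term dominates $\nabla\psi$. Near $z_5$ and $z_6$, the matrix $\nabla^2\psi$ is the sum of a matrix with eigenvalues in the ratio $2:-1$ and a matrix with eigenvalues in a ratio close to $1:-1$. It therefore does not vanish.
\end{proof}

\begin{lemma}[\textbf{Vortex lattices}]\label{lem:lattice}
There are $0<\rho\le1$ and a smooth real function $\Theta(y;S,P)$, defined for $y\in\T^2$, stresses $|S|\le\rho$ and vectors $|P|\le\rho$, which has mean zero in $y$ and satisfies
\begin{enumerate}
\item $(\cU\Theta+P)\cdot\nabla_y\Theta=0$;
\item $\Sigma(\Theta)=S$;
\item $|\{y:|\cU\Theta+P|\le t\}|\lesssim t$ for all $t>0$, uniformly in $(S,P)$.
\end{enumerate}
\end{lemma}
\begin{proof}
\emph{Step 1: a radial vortex.} Let $I$ denote convolution with $(2\pi|\zeta|)^{-1}$ on $\R^2$. Let $\omega_0$ be smooth and radial, with integral $1$ and support $\{|\zeta|\le1\}$, and with $\omega_0'(r)<0$ for $0<r<1$. Put $\phi_0=I\omega_0$.

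On functions odd with respect to a line $\{\zeta\cdot e=0\}$, the operator $I$ acts as an operator $I_+$ on the half-plane $\Pi=\{\zeta\cdot e>0\}$, with a symmetric and strictly positive kernel. Applying this to $\partial_e\omega_0$ gives $\phi_0'(r)<0$ for $r>0$. Also $\Delta\phi_0(0)=\int_0^\infty\omega_0'(r)r^{-1}dr<0$. Hence every smooth radial function supported in the unit disc equals $F(\phi_0)$ for a smooth $F$ which vanishes on $(-\infty,\phi_0|_{r=1}]$. Write $\omega_0=F_0(\phi_0)$ in this way, and put $V=F_0'(\phi_0)\ge0$.

\emph{Step 2: the linearization.} Let $X$ be the space of continuous functions on $\{|\zeta|\le2\}$, extended by zero. The operator $1-VI$ is Fredholm on $X$, and the elements of its kernel are smooth and supported in the unit disc.

We claim that if $h=VIh$ and $\int\zeta h=0$, then $h$ is radial. Let $h^o$ be the odd part of $h$ with respect to $\{\zeta\cdot e=0\}$. Put $h_*=-\partial_e\omega_0$, which is non-negative on $\Pi$ and satisfies $h_*=VI_+h_*$. Then
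$$\int_\Pi|h^o|\,I_+h_*=\int_\Pi|I_+h^o|\,h_*\le\int_\Pi(I_+|h^o|)\,h_*=\int_\Pi|h^o|\,I_+h_*.$$
Equality forces $h^o$ to have one sign on $\Pi$. Since $\int_\Pi(\zeta\cdot e)h^o=0$, we get $h^o=0$. As $e$ is arbitrary, the claim follows.

Let $F_1(\phi_0),\dots,F_n(\phi_0)$ be a basis of the radial part of the kernel, written as in Step 1. Then the map
\begin{equation}\label{eq:lin}
X\times\R^2\times\R^n\ni(h,\beta,t)\mapsto h-VIh-V\beta\cdot\zeta-\sum_kt_kF_k(\phi_0)\in X
\end{equation}
is onto. Indeed, a functional annihilating its range has the form $Ih$ with $h=VIh$, $\int\zeta h=0$ and $\int F_k(\phi_0)Ih=0$ for all $k$. So $h$ is radial and $\int hIh=0$, whence $h=0$.

\emph{Step 3: six vortices.} For $(z,\Gamma)$ near the configuration of Lemma \ref{lem:point} and small $\ell>0$, we look for
$$\Theta(y)=\sum_j\Gamma_j\ell^{-2}\omega_j\Big(\frac{y-z_j}\ell\Big),\qquad\omega_j\in X.$$
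For $y=z_j+\ell\zeta$ near $z_j$,
\begin{gather*}
(G*\Theta)(y)-P^\perp\cdot y=\ell^{-1}\Gamma_jI\omega_j(\zeta)+E_j(y),\\
E_j(y)=\sum_i\Gamma_i\int G_{ij}(y-z_i-\ell\zeta')\omega_i(\zeta')\,d\zeta'-P^\perp\cdot y.
\end{gather*}
Here $G_{ij}=G$ for $i\ne j$, and $G_{jj}$ is the smooth part of $G$. The perpendicular gradient of the left-hand side of the first line is $\cU\Theta+P$. Put
$$e_j(\zeta)=\ell\,\Gamma_j^{-1}\big(E_j(z_j+\ell\zeta)-E_j(z_j)\big).$$
This is $\ell^2$ times a smooth $X$-valued function of $(\ell,z,\Gamma,P,\omega)$, including at $\ell=0$. Consider the system
\begin{equation}\label{eq:cores}
\omega_j=\Big(F_0+\sum_kt_{j,k}F_k\Big)\big(I\omega_j+e_j+\beta_j\cdot\zeta\big),\qquad j=1,\dots,6.
\end{equation}
At $\ell=0$ it is solved by $(\omega_j,\beta_j,t_j)=(\omega_0,0,0)$, with linearization \eqref{eq:lin}. The implicit function theorem, applied on a complement of the kernel, gives a solution which is smooth in $(\ell,z,\Gamma,P)$ and satisfies $\omega_j=\omega_0+O(\ell^2)$. Each $\omega_j$ is supported in $|\zeta|\le3/2$. Since $I$ gains regularity, a bootstrap in \eqref{eq:cores} shows that $\omega_j$ is jointly smooth in $\zeta$ and the parameters.

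\emph{Step 4: the finite-dimensional equations.} By \eqref{eq:cores}, $\omega_j\nabla(I\omega_j+e_j+\beta_j\cdot\zeta)$ is the gradient of a compactly supported function. Also $\int\omega_j\nabla I\omega_j=0$. Hence
$$\beta_j\int\omega_j=-\ell^2\Gamma_j^{-1}v_j^\ell,\qquad v_j^\ell:=\int\omega_j(\zeta)\nabla E_j(z_j+\ell\zeta)\,d\zeta.$$
The $v_j^\ell$ are smooth up to $\ell=0$, where they equal $v_j-P^\perp$. Since $G$ is even, $\sum_j\Gamma_jv_j^\ell=-P^\perp\int\Theta$.

The mass $\int\Theta$ and the stress $\Sigma(\Theta)$ also extend smoothly to $\ell=0$, with values $\sum\Gamma_j$ and $\Sigma_0$. To see this for the stress, note that the smooth part of $\sK$ vanishes at the origin. The singular part contributes multiples of
$$\ell^{-1}\iint\frac{(\zeta-\zeta')\odot(\zeta-\zeta')}{|\zeta-\zeta'|^3}\,\omega_j(\zeta)\omega_j(\zeta')\,d\zeta\,d\zeta',$$
and this integral is $O(\ell^2)$ because it vanishes for $\omega_0$. By Lemma \ref{lem:point} we can therefore choose $(z,\Gamma)$ smoothly in small $(\ell,S,P)$ so that
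$$v_2^\ell=\dots=v_6^\ell=0,\qquad\int\Theta=0,\qquad\Sigma(\Theta)=S.$$
Then $v_1^\ell=0$ as well, so all $\beta_j$ vanish. On each core $\Theta$ is now a function of $G*\Theta-P^\perp\cdot y$, and elsewhere it is zero. This proves (1) and (2).

\emph{Step 5: stagnation points.} Let $S=0$, $P=0$ and $\Psi=G*\Theta$. Near $z_j$ we have $\ell^2\Gamma_j^{-1}\nabla\Psi=\nabla I\omega_j(\zeta)+O(\ell^2)$. For $|\zeta|\le4$ this is $C^1$-close to $\nabla\phi_0$, whose only zero is non-degenerate. For $4\le|\zeta|\le r_0/\ell$ it does not vanish if $r_0$ is a small constant, since $|\nabla I\omega_j|\gtrsim|\zeta|^{-2}$. Outside the discs $|y-z_j|\le r_0$ we have $\Psi\to\psi$ in $C^2$ as $\ell\to0$. So we may fix $\ell$ such that $|\nabla\Psi|+|\nabla^2\Psi|>0$ on $\T^2$. If $\rho$ is small, then $|\cU\Theta+P|+|\nabla\cU\Theta|$ is bounded below uniformly in $(y,S,P)$. This implies (3).
\end{proof}

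\begin{lemma}[\textbf{Shear profiles}]\label{lem:profile}
Let $3/2<\beta\le2$ and $\delta>0$. There is a real mean-zero trigonometric polynomial $\phi$ on the circle such that
$$\sum_{j\ne0}|j|^{-1}|\hat\phi(j)|^2=1,\qquad\|\Lambda^{\beta-2}\phi\|_{L^1}+\|\phi\|_{\dot B^{1-\beta}_{\infty,\infty}}\le\delta.$$
\end{lemma}
\begin{proof}
Put $\alpha=4-2\beta\in[0,1)$. Let $\mathfrak m$ be a Dirac mass if $\alpha=0$. Otherwise let it be the natural probability measure on a self-similar Cantor set of dimension $\alpha$. In both cases $\mathfrak m(B_r(x))\simeq r^\alpha$ for $x\in\operatorname{supp}\mathfrak m$ and $r\le1$.

The upper bound gives $\|\PP_\lambda\mathfrak m\|_{L^\infty}\lesssim\lambda^{1-\alpha}$. We also have $\sum_{j\ne0}|j|^{\alpha-1}|\hat{\mathfrak m}(j)|^2=\infty$. This is clear for $\alpha=0$, and for $\alpha>0$ it expresses the divergence of $\iint|x-y|^{-\alpha}d\mathfrak m\,d\mathfrak m$.

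Let $\mathfrak m_n$ be the $n$th Fej\'er mean of $\mathfrak m$, minus its average. Put $\phi=c_n\Lambda^{2-\beta}\mathfrak m_n$, with $c_n>0$ fixed by the normalization. Then $c_n\to0$, $\|\Lambda^{\beta-2}\phi\|_{L^1}\lesssim c_n$ and $\|\PP_\lambda\phi\|_{L^\infty}\lesssim c_n\lambda^{\beta-1}$.
\end{proof}

\section{Convex Integration Scheme}\label{sec:scheme}

A \emph{relaxed solution} is a pair of real trigonometric polynomials $(\theta,R)$, with $\theta$ of mean zero, such that
\begin{equation}\label{eq:relaxed}
\cN(\theta)+\Lambda^\gamma\theta=\cD R.
\end{equation}
Every such $\theta$ is part of a relaxed solution, with $R=\cR(\cN(\theta)+\Lambda^\gamma\theta)$. If relaxed solutions satisfy $\theta_q\to\theta$ in $\dot H^{-1/2}$ and $R_q\to0$ in $L^1$, then $\theta$ is a weak solution by Lemma \ref{lem:null}.

The basic increment is $a(x)\Theta(\mu x;S(x),P(x))$. The parameter $S$ is used to cancel the stress, and $P$ is used to match the existing velocity. We will need the estimates on a torus $\T^2_L=(\R/2\pi L\Z)^2$, $L\in\mathbb N$, with constants independent of $L$.

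\begin{lemma}[\textbf{Adding a lattice}]\label{lem:add}
Let $\mu,T,M\ge1$ be integers and let $0\le\varepsilon\le1$. Let $\theta$ be real and mean-zero on $\T^2_L$, with spectrum in $|\xi|\le\mu/20$, and put $u=\cU\theta$. Let $a\ge0$, $S$ and $P$ be smooth on $\T^2_L$ with $|S|,|P|\le\rho$. Denote by $c_k(S,P)$ the Fourier coefficients of $\Theta(\cdot\,;S,P)$, and define
\begin{gather*}
w=\sum_{0<|k|\le T}e^{i\mu k\cdot x}\,\PP_{\le\mu}\big(a\,c_k(S,P)\big),\\
d=\mu^{-1}\big(|\nabla a|+a|\nabla S|+a|\nabla P|\big)+T^{-M}a.
\end{gather*}
Then
\begin{equation}\label{eq:w}
|w|+|\cU w|\lesssim a^*,\qquad\big|\cU w-a\,(\cU\Theta)(\mu x;S,P)\big|\lesssim d^*.
\end{equation}
Moreover $\cN(\theta+w)-\cN(\theta)+\varepsilon\Lambda^\gamma w=\cD R^w$, where $R^w$ has spectrum in $|\xi|\le4T\mu$ and
\begin{equation}\label{eq:Rw}
\begin{split}
|\mu R^w-a^2S|\lesssim{}&(a^*+u^*)d^*+\mu^{-1}a^*\big((\nabla u)^*+(\nabla\theta)^*\big)\\
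&+\varepsilon\mu^{\gamma-1}a^*+a|u-aP|.
\end{split}
\end{equation}
The implicit constants depend only on $M$ and $\gamma$.
\end{lemma}
\begin{proof}
The $c_k$ and their derivatives in $(S,P)$ decay faster than any power of $|k|$. Thus $|\nabla(ac_k)|\lesssim_j|k|^{-j}\mu d$ for every $j$. All polynomial losses in $k$ below are therefore summable, and restoring the modes $|k|>T$ costs a factor $T^{-M}$. Lemma \ref{lem:freeze} now gives \eqref{eq:w}.

Let $w_k$ be the $k$th term of $w$, and put
$$R^w=\sum_k\cS(w_k,w_{-k})+\cR\Big(\sum_{k+l\ne0}\cN(w_k,w_l)+u\cdot\nabla w\Big)+\cR(\cU w\cdot\nabla\theta)+\varepsilon\cR\Lambda^\gamma w.$$
This satisfies the stated identity and has the stated spectrum. We apply Lemma \ref{lem:freeze} to each term, noting that $u=\PP_{\le\mu}u$ and $\theta=\PP_{\le\mu}\theta$.

\noindent\texttt{Mean stress:} Freezing $\mathsf s$ at $(\mu k,-\mu k)$ gives
$$\mu\sum_k\cS(w_k,w_{-k})=a^2\Sigma(\Theta)+O(a^*d^*)=a^2S+O(a^*d^*).$$

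\noindent\texttt{Oscillation and transport errors:} The symbols $\mathsf r(\xi+\eta)\mathsf n(\xi,\eta)$ and $i\mathsf r(\xi+\eta)\eta$ are homogeneous of degree $-1$. Freeze them at $(\mu k,\mu l)$ and $(0,\mu k)$ respectively. Up to an error $O((a^*+u^*)d^*+\mu^{-1}a^*(\nabla u)^*)$, the second term of $\mu R^w$ then equals
$$a(x)\,\cR_y\big[(a(x)\,\cU\Theta+u(x))\cdot\nabla_y\Theta\big]\Big|_{y=\mu x}.$$
By Lemma \ref{lem:lattice}(1), the bracket equals $(u-aP)\cdot\nabla_y\Theta$. So this expression is $O(a|u-aP|)$.

\noindent\texttt{Nash and dissipation errors:} The last two terms of $\mu R^w$ are $O(\mu^{-1}a^*(\nabla\theta)^*)$ and $O(\varepsilon\mu^{\gamma-1}a^*)$.
\end{proof}

\section{Inductive Propositions and Proofs of the Main Results}\label{sec:ind}

\begin{proposition}[\textbf{Uniform step}]\label{prop:holder}
Let $0\le\gamma<3/2$ and $\max\{0,\gamma-1\}<b<1/2$. There is an integer $K\ge2$ with the following property. Let $\lambda\in\mathbb N$ and $A\ge K^2\lambda^b$. Let $(\theta,R)$ be a relaxed solution with spectrum in $|\xi|\le\lambda$ and
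$$|\theta|+|\cU\theta|\le A,\qquad|R|\le\frac{A^2}{K\lambda}.$$
Then there is a relaxed solution $(\theta',R')$ which satisfies the same conditions with $(K\lambda,K^bA)$ in place of $(\lambda,A)$, and such that $\theta'-\theta$ has spectrum in $|\xi|>\lambda$.
\end{proposition}

\begin{proposition}[\textbf{Shear step}]\label{prop:shear}
Let $3/2<\beta\le2$, $0\le\gamma\le\beta$ and $\delta>0$. For every relaxed solution $(\theta,R)$ there is a relaxed solution $(\theta+w,R')$ with
$$\|R'\|_{L^1}\le\delta,\qquad\|w\|_{\dot B^{1-\beta}_{\infty,\infty}}\le\delta,\qquad\|w\|_{\dot H^{-1/2}}\le C\|R\|_{L^1}^{1/2},$$
where $C$ is absolute. The spectrum of $w$ can be taken outside any given ball. If $\beta=2$, then also $\|w\|_{L^1}\le\delta$.
\end{proposition}

For the third proposition fix $4/3\le p<2$ and an integer $m\ge5/(1-p/2)$. Given a power of two $T_0$, put
$$T_q=2^qT_0,\quad\kappa_q=T_q^{-m},\quad\nu_q=\kappa_q^m,\quad H_q=\nu_q^{-8},\quad K_q=H_q^m,\quad\lambda_{q+1}=K_q\lambda_q,$$
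with $\lambda_0\in\mathbb N$. Put $N=10m$ and $\sigma=1/(8m^3)$, so that $K_q^\sigma=T_q$. A positive periodic function $A$ is called \emph{$\lambda$-temperate} if
$$A(x)\le(1+\lambda|x-y|)^NA(y)\qquad\text{for all }x,y.$$
In the proposition and its proof, integrals are taken with respect to normalized Haar measure.

\begin{proposition}[\textbf{Intermittent step}]\label{prop:Lp}
Let $0\le\gamma\le1$, let $T_0$ be sufficiently large, and let $\Phi_0>0$. Suppose that the following hold at level $q$, with $u_q=\cU\theta_q$.
\begin{enumerate}
\item\label{i1} $(\theta_q,R_q)$ is a relaxed solution with spectrum in $|\xi|\le\lambda_q$.
\item\label{i2} There are $\lambda_q$-temperate functions $A_q\ge1$ and $B_q\le A_q$ such that
$$|\theta_q|+|u_q|\le A_q,\qquad|R_q|\le\frac{B_q^2}{K_q\lambda_q}.$$
\item\label{i3} On the set $Z_q=\{|u_q|\le\kappa_qA_q\}$ we have $B_q\ge A_q/K_q$.
\item\label{i4} With $\hat A_q=A_q+K_q^2$,
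$$\int\hat A_q^{p-\sigma}B_q^\sigma\le2^{-q}\Phi_0,\qquad\int_{Z_q}\hat A_q^p\le\kappa_q2^{-q}\Phi_0.$$
\end{enumerate}
Then the same can be arranged at level $q+1$, in such a way that $\theta_{q+1}-\theta_q$ has spectrum in $|\xi|>\lambda_q$ and $|\theta_{q+1}-\theta_q|\le B_{q+1}$.
\end{proposition}

In the existence proofs below, $(\theta_0,R_0)$ is any relaxed solution with $\theta_0\ne0$, and $\lambda_0$ is an integer bounding its spectrum. No increment has spectrum in $|\xi|\le\lambda_0$. So the limit has the same Fourier coefficients as $\theta_0$ in this ball, and in particular it is non-trivial.

\begin{proof}[Proof of Theorem \ref{thm:besov}]
(a) Suppose first that $\gamma<3/2$. Choose $\max\{0,\gamma-1\}<b<\min\{1/2,-s\}$. For $A_0$ large, Proposition \ref{prop:holder} can be iterated with $\lambda_q=K^q\lambda_0$ and $A_q=K^{bq}A_0$. The increments satisfy
$$\|\theta_{q+1}-\theta_q\|_{\dot B^s_{\infty,\infty}}\lesssim\lambda_q^sA_{q+1},\qquad\|\theta_{q+1}-\theta_q\|_{\dot H^{-1/2}}\lesssim\lambda_q^{-1/2}A_{q+1}.$$
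Both bounds are summable, and $|R_q|\le A_q^2/\lambda_q\to0$.

If $\gamma\ge3/2$, choose $\beta\in(3/2,2]$ with $\gamma\le\beta\le1-s$, and iterate Proposition \ref{prop:shear} with $\delta=4^{-q}$. In both cases the limit is a weak solution in $\dot B^s_{\infty,\infty}$. The operator $\cU$ is bounded on this space and on $\dot H^{-1/2}$.

(b) Let $\theta\in L^3$, and test the equation with $\Lambda^{-1}\PP_{\le\mu}\theta$. As $\mu\to\infty$, the nonlinear term tends to $-\int\theta\,u\cdot\nabla\Lambda^{-1}\theta=0$. Hence $\sum_k|k|^{\gamma-1}\varphi(k/\mu)|\hat\theta(k)|^2\to0$, and $\theta=0$. This also covers $\theta\in\dot B^s_{\infty,\infty}$ with $s>0$.

It remains to treat $1-\gamma<s<0$. Put $\epsilon=s+\gamma-1>0$, and suppose $\theta\in\dot H^r$ with $-1/2\le r<0$. In $\PP_\lambda\cN(\theta)$ we use the divergence form for frequencies $\lesssim\lambda$. For pairs of comparable frequencies $\mu\gg\lambda$ we use $\cN=\cD\cS$, where the kernel of $\cS$ has $L^1$ norm $O(\mu^{-1})$. This gives
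$$\|\PP_\lambda\cN(\theta)\|_{L^1}\lesssim\lambda\sum_{\mu\lesssim\lambda}\|\PP_\mu\theta\|_{L^2}^2+\lambda^2\sum_{\mu\gtrsim\lambda}\mu^{-1}\|\PP_\mu\theta\|_{L^2}^2\lesssim\lambda^{1-2r}.$$
By the equation, $\|\PP_\lambda\theta\|_{L^1}\lesssim\lambda^{1-\gamma-2r}$. Interpolating with $\|\PP_\lambda\theta\|_{L^\infty}\lesssim\lambda^{-s}$ gives $\|\PP_\lambda\theta\|^2_{L^2}\lesssim\lambda^{-\epsilon-2r}$. So $\theta\in\dot H^{r+\epsilon/3}$, and after finitely many steps $\theta\in\dot H^r$ for some $r>0$.

For $r>0$ we use the same decomposition, with the factor of higher frequency in $L^2$ and the other in $L^\infty$. Since $1+s+r>0$, we obtain $\|\PP_\lambda\cN(\theta)\|_{L^2}\lesssim\lambda^{1-s-r}$. Therefore $\|\PP_\lambda\theta\|_{L^2}\lesssim\lambda^{-r-\epsilon}$. Iterating, $\theta$ is smooth, and hence zero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Lp}]
For (a) we may assume $p\ge4/3$. The hypotheses of Proposition \ref{prop:Lp} hold at $q=0$ if $A_0=B_0$ is a large constant and $\Phi_0$ is then taken large. Item \ref{i4} gives $\int B_q^p\le2^{-q}\Phi_0$. So $\theta_q$ converges in $L^p\subset H^{-1/2}$, and $u_q$ converges in $L^p$. Since $B_q$ is $\lambda_q$-temperate, $\|B_q\|_{L^\infty}\lesssim\lambda_q^{2/p}\|B_q\|_{L^p}$. Therefore
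$$\|R_q\|_{L^1}\lesssim\lambda_q^{-1}\|B_q\|_{L^2}^2\lesssim\lambda_q^{4/p-3}\|B_q\|_{L^p}^2\to0.$$
For (b), iterate Proposition \ref{prop:shear} with $\beta=2$ and $\delta=4^{-q}$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Let $\bar\theta$ be given by Theorem \ref{thm:Lp}(a) with $\gamma=0$, so that $\cN(\bar\theta)=-\bar\theta$. Take $\theta(t)=-(1+t)^{-1}\bar\theta$.
\end{proof}

\section{Proof of Proposition \ref{prop:holder}}\label{sec:holder}

Fix an integer $M>1/b$, and note that $M\ge3$. Let $T$ be a large power of two, and put $K=T^M$ and $\mu=K\lambda/(4T)$. We apply Lemma \ref{lem:add} with $\varepsilon=1$ and
$$a=A/\rho,\qquad S=-\mu R/a^2,\qquad P=u/a.$$
The hypotheses give $|S|,|P|\le\rho$. Bernstein's inequality gives $|\nabla S|+|\nabla P|\lesssim\lambda$ and $|\nabla u|+|\nabla\theta|\lesssim\lambda A$. Hence $d\lesssim AT/K$. Also $u=aP$ and $\mu^{\gamma-1}\le(K\lambda)^b\le A/K$.

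Put $\theta'=\theta+w$ and $R'=R+R^w$. Their spectra lie in $|\xi|\le K\lambda$, and that of $w$ lies in $|\xi|>\lambda$. By \eqref{eq:w} and \eqref{eq:Rw},
$$|\theta'|+|\cU\theta'|\lesssim A,\qquad|R'|\lesssim\frac1\mu\cdot\frac{A^2T}K\lesssim\frac{T^2A^2}{K\cdot K\lambda}.$$
Since $K^b/T=T^{Mb-1}\to\infty$ as $T\to\infty$, the required bounds hold for large $T$. \qed

\section{Proof of Proposition \ref{prop:shear}}\label{sec:shear}

Let
$$\mathcal V=\{(1,0),\ (0,1),\ (1,1),\ (1,-1)\}.$$
The matrices $n\odot n$, $n\in\mathcal V$, consist of a basis of the space of stresses together with its negative. Split the two components of $R$ into positive and negative parts, and approximate their square roots in $L^2$. This gives real trigonometric polynomials $a_n$ with
$$\Big\|R+\sum_{n\in\mathcal V}a_n^2\frac{n\odot n}{2|n|^3}\Big\|_{L^1}\le\frac\delta2,\qquad\sum_n\|a_n\|_{L^2}^2\lesssim\|R\|_{L^1}.$$
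We add the four terms one after another. So it suffices to find, for given $\theta$, $a$ and $n$, an increment $w$ with $\|w\|_{\dot H^{-1/2}}\le C\|a\|_{L^2}$ and
$$\cN(\theta+w)-\cN(\theta)+\Lambda^\gamma w=\cD\Big(a^2\frac{n\odot n}{2|n|^3}+E\Big),$$
such that $\|E\|_{L^1}$ and the other norms of $w$ in the statement are arbitrarily small.

Take a large integer $\lambda$ and a profile $\phi$ from Lemma \ref{lem:profile} with parameter $\delta'$, and put
$$w=\lambda^{1/2}a(x)\,\phi(\lambda n\cdot x).$$
Write $\hat\phi(j)=|j|^{1/2}c_j$, so that $\|c\|_{\ell^2}=1$. The frequencies of $w$ are $k+\lambda jn$, with $j\ne0$ and $k$ in the finite spectrum of $a$. For large $\lambda$ we therefore have $\|w\|_{\dot H^{-1/2}}\le C\|a\|_{L^2}$. Below, implicit constants depend on $\theta$ and $a$, but not on $\lambda$ or $\phi$. Then
$$\|w\|_{\dot H^{-1}}\lesssim\lambda^{-1/2},\qquad\|w\|_{\dot B^{1-\beta}_{\infty,\infty}}\lesssim\lambda^{1/2}\delta'.$$
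If $\beta=2$, then also $\|w\|_{L^1}\lesssim\lambda^{1/2}\delta'$.

\noindent\texttt{Nash and transport errors:} Since $\theta$ is a fixed trigonometric polynomial,
$$\|\cR\operatorname{div}(w\,\cU\theta+\theta\,\cU w)\|_{L^2}\lesssim\|w\|_{\dot H^{-1}}\lesssim\lambda^{-1/2}.$$

\noindent\texttt{Dissipation error:} The symbol $|\xi|^\gamma\mathsf r(\xi)$ is even and homogeneous of degree $\gamma-2\le0$. Replacing $\xi=k+\lambda jn$ by $\lambda jn$ changes it by $O(|\xi|^{-1})$. Hence
$$\cR\Lambda^\gamma w=\lambda^{\gamma-3/2}|n|^\gamma\mathsf r(n)\,a(x)(\Lambda^{\gamma-2}\phi)(\lambda n\cdot x)+O_{L^2}(\lambda^{-1/2}).$$
As $\gamma\le\beta$, the operator $\Lambda^{\gamma-\beta}$ is bounded on mean-zero $L^1$ functions on the circle. So the first term is $O_{L^1}(\lambda^{1/2}\delta')$.

\noindent\texttt{Oscillation error:} Consider the interaction of $\xi=k+\lambda jn$ with $\eta=k'+\lambda j'n$. If $j+j'=0$, we use $\cN=\cD\cS$ and
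$$\mathsf s(\xi,\eta)=\frac{n\odot n}{2\lambda|j||n|^3}+O(\lambda^{-2}j^{-2}).$$
These terms sum to $a^2\frac{n\odot n}{2|n|^3}+O_{L^\infty}(\lambda^{-1})$.

If $J=j+j'\ne0$, we use $\cN=\cD\cR\cN$. Now
$$|\xi^\perp\cdot\eta|\lesssim\lambda\max(|j|,|j'|),\qquad\big||\xi|^{-1}-|\eta|^{-1}\big|\lesssim\frac{|J|}{\lambda|jj'|},\qquad|\xi+\eta|\simeq\lambda|J|.$$
Since $\max(|j|,|j'|)\le\min(|j|,|j'|)+|J|$, it follows that
$$\lambda|jj'|^{1/2}\,|\mathsf r(\xi+\eta)\mathsf n(\xi,\eta)|\lesssim\frac{\max(|j|,|j'|)}{\lambda|J|\min(|j|,|j'|)}\le\frac1\lambda\Big(\frac1{|J|}+\frac1{|j|}+\frac1{|j'|}\Big).$$
Multiply by $|c_j||c_{j'}|$ and sum over $j+j'=J$. By the Cauchy--Schwarz and Young inequalities, the result has norm $O(\lambda^{-1})$ in $\ell^2_J$. So these terms are $O_{L^2}(\lambda^{-1})$.

Altogether $\|E\|_{L^1}\lesssim\lambda^{-1/2}+\lambda^{1/2}\delta'$. We choose first $\lambda$ large and then $\delta'$ small. \qed

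\section{Proof of Proposition \ref{prop:Lp}}\label{sec:Lp}

We drop the index $q$ and use primes for level $q+1$. Replace $x$ by $x/\lambda_q$ and multiply $R_q$ by $\lambda_q$. We then work on $\T^2_{\lambda_q}$ with the equation
$$\cN(\theta)+\varepsilon\Lambda^\gamma\theta=\cD R,\qquad\varepsilon=\lambda_q^{\gamma-1}\le1.$$
The spectra lie in the unit ball. The weights $A,B,\hat A$ are $1$-temperate, and so are comparable to constants on unit balls. Convolving with Schwartz kernels gives, for every $j\ge0$,
\begin{equation}\label{eq:bern}
|\nabla^j\theta|+|\nabla^ju|\lesssim A,\qquad|\nabla^jR|\lesssim B^2/K.
\end{equation}
In these variables the new spectra must lie in $|\xi|\le K$, the new weights must be $K$-temperate, and we need $|R'|\le B'^2/(KK')$.

Put $\delta=1-p/2$, $\Phi=2^{-q}\Phi_0$, $\mu=K/(4T)$ and $\ell=H/K$. The choice of $m$ gives
\begin{equation}\label{eq:param}
\kappa^\delta\le T^{-5},\qquad\nu^\delta\le\kappa^5,\qquad K^\delta\ge H^5,\qquad\mu\ell\ge H^{1/2}.
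\end{equation}
The ratios $\kappa'/\kappa=2^{-m}$ and $K'/K$ are constants. We take $M$ large depending on $p$, and then $T_0$ large. Implicit constants depend only on $p$ and $\gamma$, and on the number of derivatives taken.

\subsection{Decomposition of the stress}
Tile the torus by squares $Q$ of side comparable to $c\kappa$, where $c$ is a small constant. Let $\chi_Q$ be a partition of unity, with $\chi_Q$ supported inside the doubled square $2Q$ and $|\nabla^j\chi_Q|\lesssim\kappa^{-j}$. Call $Q$ \emph{bad} if $2Q\subset Z$, and \emph{good} otherwise.

A good square has a point $x_Q\in2Q$ with $|u(x_Q)|>\kappa A(x_Q)$. By \eqref{eq:bern}, $|u-u(x_Q)|\le|u(x_Q)|/10$ on $2Q$. In particular
\begin{equation}\label{eq:good}
|u|\ge\kappa A/2\quad\text{on }2Q.
\end{equation}
The set $\mathcal V$ of Section \ref{sec:shear} consists of two orthogonal pairs. From each pair choose a vector $n$ with $|u(x_Q)\cdot n|\ge|u(x_Q)||n|/\sqrt2$. The two matrices $n\odot n$ form a basis, in which we expand $\chi_QR$. Summing over the squares gives
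\begin{equation}\label{eq:decomp}
R=R^{\rm bad}+\sum_{n\in\mathcal V}r_n\,n\odot n,\qquad|\nabla^jR^{\rm bad}|+|\nabla^jr_n|\lesssim\kappa^{-j}B^2/K.
\end{equation}
Here $R^{\rm bad}=\sum_{Q\text{ bad}}\chi_QR$, and $|u\cdot n|\gtrsim\kappa A$ on $\operatorname{supp}r_n$.

\subsection{Moving the stress onto walls}
Note that $\ell H=H^2/K\ll\nu$. Choose a smooth, even, $2\pi$-periodic function $\Xi\ge0$ of mean one which is constant for $|t|\le\nu$, vanishes for $\nu+\ell H\le|t|\le\pi$, and satisfies $|\Xi^{(j)}|\lesssim\nu^{-1}(\ell H)^{-j}$. Its derivative is supported in two intervals of length $\ell H$, so
\begin{equation}\label{eq:Xi}
|\hat\Xi(j)|\lesssim(\nu|j|)^{-1}(1+\ell H|j|)^{-M}\qquad(j\ne0).
\end{equation}
Define the concentrated stress
$$\tilde R=R^{\rm bad}+\sum_{n\in\mathcal V}r_n(x)\,\Xi(Hn\cdot x)\,n\odot n.$$

\begin{lemma}[\textbf{Linear correction}]\label{lem:walls}
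There are real $v$ and $R_1$, with spectra in $1<|\xi|\le\mu/20$ and $|\xi|\le\mu$ respectively, such that $\cN(\theta+v)+\varepsilon\Lambda^\gamma(\theta+v)=\cD R_1$ and
$$|v|+|\cU v|\lesssim\nu^{-2}\frac BK,\qquad|\nabla v|+|\nabla\cU v|\lesssim B,\qquad|R_1-\tilde R|\lesssim H^{-1/2}\frac{B^2}{K^2}.$$
\end{lemma}
\begin{proof}
Let $\cL v=u\cdot\nabla v+\cU v\cdot\nabla\theta+\varepsilon\Lambda^\gamma v$. Fix $n\in\mathcal V$ and $\xi=jHn$ with $j\ne0$. Since $\xi$ is parallel to $n$,
$$\cD(e^{i\xi\cdot x}r_n\,n\odot n)=e^{i\xi\cdot x}f,\qquad f=(n\cdot\nabla^\perp)(n\cdot\nabla+in\cdot\xi)r_n.$$
Thus $|\nabla^kf|\lesssim|\xi|\kappa^{-1-k}B^2/K$. It is important that only one power of $|\xi|$ appears.

In the conjugated operator $e^{-i\xi\cdot x}\cL e^{i\xi\cdot x}$, replace the symbols of $\cU$ and $\Lambda^\gamma$ by their Taylor polynomials of degree $M-1$ at $\xi$. The result is a differential operator $L_0+L_1$, where
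\begin{align*}
L_0&=iu\cdot\xi+\varepsilon|\xi|^\gamma,\\
L_1&=u\cdot\nabla+\sum_{|\alpha|<M}(\nabla\theta\cdot c_\alpha)\partial^\alpha+\varepsilon\sum_{1\le|\alpha|<M}c'_\alpha\partial^\alpha.
\end{align*}
The coefficients are constants with $|c_\alpha|\lesssim|\xi|^{-|\alpha|}$ and $|c'_\alpha|\lesssim|\xi|^{1-|\alpha|}$, because $\gamma\le1$.

On $\operatorname{supp}r_n$ we have $|L_0|\gtrsim\kappa A|\xi|$, and so $|\nabla^kL_0^{-1}|\lesssim\kappa^{-k}(\kappa A|\xi|)^{-1}$. On functions whose derivatives each cost $\kappa^{-1}$, the operator $L_1$ costs $A\kappa^{-1}$. Hence $L_1L_0^{-1}$ gains a factor $\kappa^{-2}|\xi|^{-1}\le H^{-1/2}$ on such functions, and it does not enlarge supports. Put
$$v_\xi=L_0^{-1}\sum_{i<M}(-L_1L_0^{-1})^if.$$
Then
\begin{equation}\label{eq:vxi}
|\nabla^kv_\xi|\lesssim\kappa^{-2-k}\frac{B^2}{KA},\qquad|(L_0+L_1)v_\xi-f|\lesssim H^{-M/2}|\xi|\kappa^{-1}\frac{B^2}K.
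\end{equation}

Applying $1-\PP_{\le H}$ to $v_\xi$, $f$ or $r_n$ improves the bounds on these functions and their derivatives by $(\kappa H)^{-M}\le H^{-M/2}$. The Taylor remainders have the form $\sum_{|\alpha|=M}m_\alpha(\zeta)\zeta^\alpha$. By Lemma \ref{lem:freeze} at scale $H$, their contribution on $\PP_{\le H}v_\xi$ is $O(A|\xi|H^{-M}(\nabla^Mv_\xi)^*)$. Temperateness controls this maximal function by the bound in \eqref{eq:vxi}. Therefore
$$\cL(e^{i\xi\cdot x}\PP_{\le H}v_\xi)=\cD(e^{i\xi\cdot x}\PP_{\le H}r_n\,n\odot n)+e^{i\xi\cdot x}E_\xi,\qquad|E_\xi|\lesssim H^{-M/2}|\xi|\kappa^{-2}\frac{B^2}K.$$
This identity shows that $E_\xi$ has spectrum in the ball of radius $H/9$.

Let $\sum'$ denote summation over $n\in\mathcal V$ and $0<|j|\le T/(\ell H)$, with $\xi=jHn$. Define
\begin{align*}
v&={\sum}'\hat\Xi(j)\,e^{i\xi\cdot x}\PP_{\le H}v_\xi,\\
R_1&=R+{\sum}'\hat\Xi(j)\big(e^{i\xi\cdot x}\PP_{\le H}r_n\,n\odot n+\cR(e^{i\xi\cdot x}E_\xi)\big)+\cS(v,v).
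\end{align*}
The terms with $j$ and $-j$ are conjugate, so $v$ and $R_1$ are real. They solve the equation, and their spectra are as stated because $TK/H\ll\mu$. By \eqref{eq:Xi},
$${\sum}'|\hat\Xi(j)|\lesssim\nu^{-1}\log K,\qquad{\sum}'|\xi||\hat\Xi(j)|\lesssim\frac1{\nu\ell},\qquad\sum_{|j|>T/(\ell H)}|\hat\Xi(j)|\lesssim\nu^{-1}T^{-M}.$$
Together with \eqref{eq:vxi}, $B\le A$ and Lemma \ref{lem:freeze}, this gives the bounds on $v$. For large $M$ it also gives $|R_1-\tilde R-\cS(v,v)|\lesssim K^{-3}B^2$.

Finally, $|\nabla^k\mathsf s|\lesssim H^{-1-k}$ wherever both arguments have length at least $H/2$. The bilinear part of Lemma \ref{lem:freeze} yields
$$|\cS(v,v)|\lesssim H^{-1}(\nu^{-2}B/K)^2=H^{-1/2}B^2/K^2.\qedhere$$
\end{proof}

Put $\tilde\theta=\theta+v$ and $\tilde u=\cU\tilde\theta$. Then $|\tilde u|+|\nabla\tilde u|+|\nabla\tilde\theta|\lesssim A$.

\subsection{Construction of $w$}
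Call $Q$ \emph{active} if $B\ge A/K$ somewhere on $2Q$. By item \ref{i3}, bad squares are active. Let $\Omega$ and $\Omega_b$ be the unions of the squares $2Q$ over active and over bad $Q$, respectively. Then $\Omega_b\subset\Omega\cap Z$, and
\begin{equation}\label{eq:active}
\begin{gathered}
B<A/K\quad\text{outside }\Omega,\\
A\lesssim KB\ \text{ and }\ \hat A\lesssim K^3B\quad\text{within distance $1$ of }\Omega.
\end{gathered}
\end{equation}
Define the walls by
$$W_{n,k}=\{x:\operatorname{dist}(Hn\cdot x,2\pi\Z)\le k\nu\},\qquad W_k=\bigcup_{n\in\mathcal V}W_{n,k}.$$
Put $g=\nu^{-1/2}$ on $\Omega\cap W_1$, $g=1$ on $\Omega_b\setminus W_1$, and $g=0$ elsewhere. Let $Y=\{g>0\}$. This set contains $\Omega_b$, and it is where the lattice will be placed. Outside $\Omega$ the stress is small, and we leave it for a later step.

Let $\cE$ be the union of the boundaries of the squares $2Q$, for $Q$ active, and of the sets $\Omega\cap\partial W_{n,1}$. Let $\cE_k$ be the closed $k\ell$-neighborhood of $\cE$. On a ball disjoint from $\cE$, the functions $g$ and $\one_\Omega$ are constant. On $\Omega\setminus\cE_1$ each $\Xi(Hn\cdot x)$ is locally constant, and it vanishes outside $W_{n,1}$. Hence, by \eqref{eq:decomp},
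\begin{equation}\label{eq:Rtilde}
|\tilde R|+\kappa|\nabla\tilde R|\lesssim g^2A^2/K\quad\text{on }\Omega\setminus\cE_1.
\end{equation}

Let $\bar A$ be a mollification of $\hat A$ at scale $1$, so that $\bar A\simeq\hat A$ and $|\nabla\bar A|\lesssim\hat A$. Let $0\le\chi\le1$ be smooth, vanish near $\cE_1$, equal $1$ outside $\cE_2$, and satisfy $|\nabla\chi|\lesssim1/\ell$. On $Y$ put $a_0=\kappa^{-1/2}g\bar A$ and
$$a=\chi a_0,\qquad S=-\chi\mu\tilde R/a_0^2,\qquad P=\chi\tilde u/a_0.$$
Extend $a,S,P$ by zero outside $Y$. They are smooth, and by \eqref{eq:Rtilde} we have $|S|+|P|\lesssim\kappa^{1/2}$. So Lemma \ref{lem:add} applies to $\tilde\theta$. We define
$$\theta'=\tilde\theta+w,\qquad R'=R_1+R^w.$$

Outside $\cE_2$ we have
$$|\nabla a|\lesssim a,\qquad|\nabla S|+|\nabla P|\lesssim1,\qquad d\lesssim a/\mu,\qquad a(\tilde u-aP)=0.$$
On $\Omega\setminus\cE_2$ we also have $\tilde R+\mu^{-1}a^2S=0$. Everywhere, by $\mu\ell\ge1$ and \eqref{eq:active},
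$$a+d\lesssim\nu^{-1}\hat A\,\one_\Omega\lesssim K^5B^2/A.$$
For $x\notin\cE_3$, split the supremum defining the maximal functions at $|x-y|=\ell$. Since $\mu\ell\ge H^{1/2}$ and $M$ is large,
\begin{equation}\label{eq:max}
a^*\lesssim a+K^{-10}B^2/A,\qquad d^*\lesssim a/\mu+K^{-10}B^2/A\qquad\text{outside }\cE_3.
\end{equation}
On $Y\setminus\cE_3$ we have $a\ge A+K^2$, which also absorbs the dissipation term in \eqref{eq:Rw}. Therefore
\begin{equation}\label{eq:cases}
|R^w-\mu^{-1}a^2S|\lesssim
\begin{cases}
\mu^{-2}a^2&\text{on }Y\setminus\cE_3,\\
\mu^{-1}\nu^{-2}\hat A^2&\text{on }\cE_3,\\
K^{-10}B^2&\text{elsewhere.}
\end{cases}
\end{equation}

\subsection{Proof of Items \ref{i1} and \ref{i2}}
Item \ref{i1} and the assertion on the spectrum of $\theta'-\theta$ follow from Lemmas \ref{lem:add} and \ref{lem:walls}. Write
$$R'=(R_1-\tilde R)+(\tilde R+\mu^{-1}a^2S)+(R^w-\mu^{-1}a^2S).$$
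The middle term vanishes on $\Omega\setminus\cE_3$ and is $O(\nu^{-1}A^2/K)$ on $\cE_3$. Outside $\Omega$ it is $O(\nu^{-1}B^2K^{-1}\one_{W_2})$. Using Lemma \ref{lem:walls}, \eqref{eq:w}, \eqref{eq:max} and \eqref{eq:cases}, we find
$$K|R'|^{1/2}+|v|+|\cU v|+|w|+|\cU w|\lesssim F,$$
where
$$F=Ta\,\one_{Y\setminus\cE_3}+K^{1/2}\nu^{-2}\hat A\,\one_{\cE_3}+K^{1/2}\nu^{-1/2}B\,\one_{W_2\setminus\Omega}+H^{-1/4}B.$$
For a sufficiently large constant $C_0\ge1$, define
$$B'(x)=C_0\sup_yF(y)(1+K|x-y|)^{-N},\qquad A'=A+B'.$$
Both functions are $K$-temperate. Since $B'\ge C_0F$, item \ref{i2} holds, and $|\theta'-\theta|+|u'-u|\le B'$.

We also need an upper bound for $B'$. By \eqref{eq:active}, $F\lesssim K^5B$. For $|x-y|\ge\ell$,
$$B(y)(1+K|x-y|)^{-N}\le B(x)\Big(\frac{1+\ell}{1+K\ell}\Big)^N\lesssim K^{-10}B(x).$$
So only the points $y$ with $|x-y|<\ell$ matter, and
\begin{equation}\label{eq:Bupper}
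B'\lesssim Ta\,\one_{Y\setminus\cE_4}+K^{1/2}\nu^{-2}\hat A\,\one_{\cE_4}+K^{1/2}\nu^{-1/2}B\,\one_{W_3\setminus\Omega}+H^{-1/4}B.
\end{equation}

\subsection{Proof of Item \ref{i3}}
A point outside $Y$ lies in a good square. If $B'\le\kappa A/10$ at such a point, then \eqref{eq:good} gives $|u'|\ge\frac25\kappa A>\kappa'A'$. Thus
\begin{equation}\label{eq:Zprime}
Z'\subset Y\cup\{B'>\kappa A/10\}.
\end{equation}
On $Y$ we have $B'\ge F\ge A$. So $B'\ge A/K$ on all of $Z'$, and there $A'\le(K+1)B'\le K'B'$.

\subsection{Proof of Item \ref{i4}}
In each square $Q$ the set $W_3$ occupies a fraction $O(\nu)$, and $\cE_4$ occupies a fraction $O(\ell H)=O(H^2/K)$. The weights are comparable to constants on $Q$. On squares within distance $1$ of $\Omega$, \eqref{eq:active} and $K^\sigma=T$ give $\hat A^p\lesssim T^3\hat A^{p-\sigma}B^\sigma$. Using item \ref{i4} at level $q$, the inclusion $\Omega_b\subset Z$ and \eqref{eq:param}, we obtain
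\begin{gather}
\int a^p\lesssim\kappa^{-p/2}\Big(\int_Z\hat A^p+\nu^{1-p/2}T^3\Phi\Big)\lesssim\kappa^\delta\Phi,\label{eq:cost}\\
\int_{\cE_4}\hat A'^p\lesssim\int_{\cE_4}(K^{1/2}\nu^{-2}\hat A)^p\lesssim K^{-\delta}\nu^{-4}H^2T^3\Phi\le\kappa^2\Phi.\label{eq:edge}
\end{gather}
The estimate \eqref{eq:edge} relies on $p<2$.

By \eqref{eq:Bupper}, $\hat A'\lesssim Ta$ on $Y\setminus\cE_4$. Outside $Y\cup\cE_4$, \eqref{eq:Bupper} and \eqref{eq:active} give
\begin{equation}\label{eq:outside}
B'\le\kappa A/10,\qquad\hat A'\lesssim\hat A,\qquad B'^\sigma\lesssim\big(T\one_{W_3}+H^{-\sigma/4}\big)B^\sigma.
\end{equation}
Since $B'\le\hat A'$, it follows that
$$\int\hat A'^{p-\sigma}B'^\sigma\lesssim\big(T^2\kappa^\delta+\kappa^2+T\nu+H^{-\sigma/4}\big)\Phi.$$
The bracket is bounded by a constant times a negative power of $T$. So the left-hand side is at most $\Phi/2$ when $T_0$ is large.

It remains to estimate the integral over $Z'$. By \eqref{eq:Zprime} and \eqref{eq:outside}, $Z'\subset Y\cup\cE_4$. On $Y\setminus\cE_4$, \eqref{eq:w} and \eqref{eq:max} give
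$$u'=a\big((\cU\Theta)(\mu x;S,P)+P\big)+O(a/\mu),\qquad A'\lesssim Ta.$$
At the points of $Z'$ in this set we therefore have $|(\cU\Theta)(\mu x;S,P)+P|\lesssim T\kappa$.

Cover $Y\setminus\cE_4$ by period cells of side $2\pi/\mu$. The cells which meet this set lie in $Y\setminus\cE_3$. On each of them $a$ is comparable to a constant, and $S,P$ vary by $O(1/\mu)$. By Lemma \ref{lem:lattice}(3), the set $Z'\setminus\cE_4$ occupies a fraction $O(T\kappa)$ of each such cell. Together with \eqref{eq:cost}, \eqref{eq:edge} and \eqref{eq:param}, this yields
$$\int_{Z'}\hat A'^p\lesssim T^3\kappa\int a^p+\kappa^2\Phi\lesssim T^{-2}\kappa\Phi.$$
For large $T_0$ the left-hand side is at most $\kappa'\Phi/2$. This proves item \ref{i4} and completes the proof. \qed

\end{document}
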